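# Logarithmic arc-connectivity forces a strong arc decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassen conjectured that every digraph of sufficiently high arc-connectivity has an out-branching and an in-branching that are arc-disjoint. Bang-Jensen and Yeo conjectured that it even has two arc-disjoint strong spanning subdigraphs. We prove both conjectures up to a logarithmic factor: every $k$-arc-strong digraph on $n$ vertices has $\lfloor k/(20\lceil\log_2 2n\rceil)\rfloor$ arc-disjoint strong spanning subdigraphs. We deduce that both conjectures hold for digraphs of bounded independence number $\alpha$, with connectivity $O(1+\log\alpha)$. We also deduce the Shepherd–Vetta conjecture on packing dijoins in weighted digraphs, up to a logarithmic factor. Finally, using the recent strong thin tree theorem, we prove the conjectures of Thomassen and of Bang-Jensen and Yeo for Eulerian digraphs, and more generally for digraphs of bounded cut imbalance.

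## 1. Introduction

Digraphs are finite and may have parallel arcs and loops. Logarithms are to base 2. We write $d^+(X)$ and $d^-(X)$ for the numbers of arcs leaving and entering a vertex set $X$. A digraph is *$k$-arc-strong* if $d^+(X)\ge k$ for every nonempty proper vertex set $X$, and *strong* if this holds for $k=1$.

For a digraph $D$ with at least two vertices, let $\sigma(D)$ be the largest number of pairwise arc-disjoint strong spanning subdigraphs of $D$. If $\sigma(D)\ge2$, then $D$ is said to have a *strong arc decomposition*, or *good decomposition*.

By the theorem of Nash-Williams and Tutte, every $2k$-edge-connected graph has $k$ edge-disjoint connected spanning subgraphs. The following conjectures ask whether any analogue holds for strong connectivity.

**Conjecture A (Thomassen [18]).** There is a $K$ such that every $K$-arc-strong digraph has an out-branching and an in-branching that are arc-disjoint.

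**Conjecture B (Bang-Jensen and Yeo [8]).** There is a $K$ such that every $K$-arc-strong digraph has a strong arc decomposition.

Conjecture B implies Conjecture A, even with arbitrarily prescribed roots.

### Previous results

Strong arc decompositions have been characterized in several classes close to tournaments:

- semicomplete digraphs, by Bang-Jensen and Yeo [8];
- locally semicomplete digraphs, by Bang-Jensen and Huang [6];
- semicomplete compositions, by Sun, Gutin and Ai [17] and Bang-Jensen, Gutin and Yeo [5];
- split digraphs, by Ai, He, Li, Qin and Wang [1], following Bang-Jensen and Wang [7].

Zhou, Bang-Jensen and Gao [19] recently proved exact packing theorems for large digraphs in which each vertex has boundedly many non-neighbours. Bang-Jensen, Bessy, Havet and Yeo [3] proved Conjecture A for independence number at most 2.

For general digraphs, Edmonds' branching theorem [11] implies that any $k$ prescribed ordered pairs in a $k$-arc-strong digraph can be joined by arc-disjoint paths. Joining consecutive vertices of a cyclic order twice shows that connectivity $2n$ forces a strong arc decomposition. We know of no earlier published bound for general digraphs that is sublinear in $n$, for either conjecture.

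### New results

**Theorem 1.** Every $k$-arc-strong digraph $D$ with $n\ge2$ vertices satisfies
$$\sigma(D)\ \ge\ \left\lfloor \frac{k}{20\lceil\log 2n\rceil}\right\rfloor .$$
In particular, every $40\lceil\log 2n\rceil$-arc-strong digraph has a strong arc decomposition.

Since $\sigma(D)$ is at most the arc-connectivity of $D$, this determines $\sigma(D)$ within a factor $O(\log n)$. The subdigraphs can be found in polynomial time.

The dependence on $n$ can be replaced by a dependence on the independence number of the underlying loopless graph.

**Theorem 2.** Every $k$-arc-strong digraph $D$ with at least two vertices and independence number at most $\alpha$ satisfies
$$\sigma(D)\ \ge\ \left\lfloor \frac{k}{20\lceil\log (128\alpha k)\rceil}\right\rfloor .$$
In particular, $D$ has a strong arc decomposition if $k\ge 80\log\alpha+800$.

Thus Conjectures A and B hold for every class of digraphs of bounded independence number.

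A *dicut* is the set of arcs leaving a nonempty proper vertex set that no arc enters. A *dijoin* is an arc set meeting every dicut. Given nonnegative integer arc weights $w$, a *packing* is a list of dijoins that uses each arc $a$ at most $w(a)$ times.

Edmonds and Giles conjectured that if every dicut has weight at least $\tau$, then there is a packing of $\tau$ dijoins. Schrijver [15] disproved this. Shepherd and Vetta [16] found half-integral packings of value $\tau/2$ and conjectured that integral packings of size $\Omega(\tau)$ exist. Cornuéjols, Liu and Ravi [10] obtained $\lfloor\tau/6\rfloor$ dijoins in the unweighted case. We allow arbitrary weights, including the zero weights on which Schrijver's example depends.

**Theorem 3.** If every dicut of a weighted digraph on $n\ge2$ vertices has weight at least $\tau$, then there is a packing of $\lfloor\tau/(20\lceil\log 2n\rceil)\rfloor$ dijoins.

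For $\beta\ge1$, call a digraph *$\beta$-balanced* if $d^-(X)\le\beta d^+(X)$ for every $X$. The 1-balanced digraphs are the *Eulerian* ones, in which every vertex has equal in- and out-degree.

**Theorem 4.** There is an absolute constant $K$ such that every $\beta$-balanced digraph with arc-connectivity at least $K\beta$ has a strong arc decomposition.

Theorems 1–3 use only classical results. Theorem 4 is a short deduction from the strong thin tree theorem of the recent preprint [14]. We do not obtain an absolute constant for all digraphs, so Conjectures A and B remain open in full generality.

### The method

Colouring arcs independently at random does not prove Theorem 1. Take $k$ internally disjoint paths of length $m$ from $r$ to $z$. Add $k$ parallel arcs from $z$ to each other vertex, and $k$ parallel arcs to $r$ from each other vertex. The result is $k$-arc-strong, but every strong spanning subdigraph contains one of the paths entirely. A random half of the arcs is therefore strong with probability at most $k2^{-m}$.

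We colour whole trails instead, and build the trails along Mader's construction of the digraph. A new vertex that lies on many different trails is likely to receive any given colour. Otherwise a few trails return to it many times, and we cut off closed subtrails to give it every colour.

This cutting can harm earlier vertices. The main point is that we may choose where the new vertex goes in the order in which connectivity is verified. For a suitable position, the harm to some vertices is almost entirely offset by gains at others, as measured by an exponential potential. The choice of position resembles the region-growing argument of Leighton and Rao [12].

## 2. Tools

To *pinch* $k$ distinct arcs is to add a new vertex $v$ and replace each of these arcs $ab$ by the two arcs $av$ and $vb$. Note that the new vertex has no loop.

**Mader's construction theorem** ([13]; see also [9, Theorem 5.2]). A digraph is $k$-arc-strong if and only if it can be built from a single vertex by repeatedly applying two operations: adding an arc (possibly a loop) between existing vertices, and pinching $k$ existing arcs.

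This is the only external result needed for Theorem 1. In Section 5 we also use the following two; see [4].

**Mader's splitting theorem** [13]. Let $D$ be loopless and $k$-arc-strong, and let $d^+(v)=d^-(v)$. The arcs entering $v$ can be paired with the arcs leaving $v$ so that replacing each pair $av,vb$ by an arc $ab$, and deleting $v$, gives a $k$-arc-strong digraph.

**Edmonds' branching theorem** [11]. A $k$-arc-strong digraph has $k$ arc-disjoint out-branchings with any given root. The same holds for in-branchings.

## 3. Ear systems

Throughout Sections 3 and 4, fix integers $n\ge2$ and $t\ge1$, and put
$$\ell=\lceil\log 2n\rceil .$$
The integer $t$ will be the number of colours.

A *trail* is a directed walk without repeated arcs. An *ear* is a trail with at least one arc and two designated vertices $x,y$, called its *anchors*. It must be of one of two types:

- an *open* ear runs from $x$ to $y$, where $x\ne y$;
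- a *closed* ear is a closed trail containing $x$ and $y$, where possibly $x=y$.

**Definition.** Let a digraph have vertices $v_1,v_2,\dots$, listed in order of creation. An *ear system* on it consists of the following data.

1. A partition of the arc set into ears.
2. A real *rank* $\rho(v)$ for each vertex, with $\rho(v_1)$ minimum. The vertices of a given rank form a *class* $C$, and we write $\rho(C)$ for this rank. The earliest vertex of a class is its *founder*. The class of $v_1$ is the *root class*.
3. A designation of some non-root classes as *free*.
4. For every vertex $v$ other than $v_1$ and the founders of free classes, a set of $t$ closed ears called the *bundle* of $v$. Different bundles are disjoint. Each ear in the bundle of $v$ has $v$ as one anchor. Its other anchor is
   - a vertex of smaller rank, if $v$ is a founder;
   - an earlier vertex of the same class, if $v$ is not a founder.

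The order of the ranks need not agree with the order of creation.

The *height* of an ear $Q$ with anchors $x,y$ is
$$h(Q)=\begin{cases}\max\{\rho(x),\rho(y)\}&\text{if $Q$ is open,}\\ \min\{\rho(x),\rho(y)\}&\text{if $Q$ is closed.}\end{cases}$$
We say that $Q$ *supports* a class $C$ if $Q$ contains a vertex of $C$ and $h(Q)<\rho(C)$.

**Lemma 5.** Let $\mathcal Q$ be a set of ears that contains an ear of every bundle and a supporting ear for every free class. Then the spanning subdigraph $H$ formed by the arcs of these ears is strong.

*Proof.* Every vertex that is not a founder lies on a closed trail of $H$ together with an earlier vertex of its class. By induction on the order of creation, each class therefore lies in a single strong component of $H$.

Let $S$ be the strong component containing the root class. We prove by induction on rank that every class lies in $S$. Let $C$ be a non-root class, and suppose that all classes of smaller rank lie in $S$. It suffices to find one vertex of $C$ in $S$.

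If $C$ is not free, its founder lies on a closed trail of $H$ together with a vertex of smaller rank. So the founder is in $S$.

If $C$ is free, take $Q\in\mathcal Q$ supporting $C$. Either $Q$ is an open trail with both ends in $S$, or it is a closed trail with an anchor in $S$. In both cases all vertices of $Q$ lie in $S$, and one of them belongs to $C$. ∎

**Lemma 6.** Suppose that a digraph $D$ on $n$ vertices has an ear system in which every free class is supported by at least $t\ell$ ears. Then $\sigma(D)\ge t/2$.

*Proof.* Colour each bundle by a uniformly random bijection to $\{1,\dots,t\}$. Give each ear outside the bundles a uniformly random colour. Make all these choices independently.

Fix a colour $c$ and a free class $C$. Divide the ears into groups, namely the bundles and the remaining single ears. If the $i$th group contains $b_i$ ears supporting $C$, then one of these has colour $c$ with probability exactly $b_i/t$. Hence the probability that no ear of colour $c$ supports $C$ is
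$$\prod_i(1-b_i/t)\le \exp\Big(-\sum_i b_i/t\Big)\le e^{-\ell}\le\frac1{2n}.$$

There are at most $n$ free classes, so the expected number of such failing pairs $(c,C)$ is at most $t/2$. For some colouring, at least $t/2$ colours therefore occur in no failing pair. Every colour occurs in every bundle. By Lemma 5, each of these colours gives a strong spanning subdigraph. ∎

## 4. Constructing an ear system

**Proposition 7.** If $k\ge10t\ell$, then every $k$-arc-strong digraph on $n$ vertices has an ear system in which every free class is supported by at least $t\ell$ ears.

Theorem 1 follows at once. Let $s=\lfloor k/(20\ell)\rfloor$, which we may assume is positive, and apply Proposition 7 and Lemma 6 with $t=2s$.

The rest of this section proves the proposition.

### 4.1 The potential

For an ear $Q$ and a free class $C$, define the *contribution* of $Q$ to $C$ by
$$\gamma(Q,C)=\begin{cases}0&\text{if $Q$ does not support $C$,}\\ 1&\text{if $Q$ supports $C$ and has no anchor in $C$,}\\ 2&\text{if $Q$ supports $C$ and has an anchor in $C$.}\end{cases}$$
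Put
$$\operatorname{score}(C)=\sum_Q\gamma(Q,C),\qquad \varphi_C=2^{-\operatorname{score}(C)/t},\qquad \Phi=\sum_{C\text{ free}}\varphi_C .$$

Build the digraph by Mader's construction. We maintain an ear system throughout, and never change a rank once it is assigned. Initially there is one vertex $v_1$, of rank 0, and $\Phi=0$.

When an arc is added, make it a new ear whose anchors are its ends. A loop becomes a closed ear. No score decreases, so $\Phi$ does not increase.

We will show that each pinch can be handled so that the new potential $\Phi'$ satisfies
$$\Phi'\le\Big(1+\frac1n\Big)\Phi+2^{-3\ell}.\tag{1}$$
There are $n-1$ pinches. So (1) implies that at the end
$$\Phi\le 2^{-3\ell}\sum_{i=0}^{n-2}\Big(1+\frac1n\Big)^i\le(e-1)\,n\,2^{-3\ell}\le2^{-2\ell}.$$
Every free class then has score at least $2t\ell$, and hence at least $t\ell$ supporting ears. It remains to prove (1).

### 4.2 A new vertex on many ears

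Consider a pinch creating a vertex $v$. Within each ear, replace every pinched arc $ab$ by $av,vb$. Ears keep their types, anchors and bundle memberships. Altogether they visit $v$ exactly $k$ times. Let $p$ be the number of different ears containing $v$.

**Case 1: $p\ge3t\ell$.** Give $v$ a rank larger than all existing ranks, and make $\{v\}$ a free class. All $p$ ears support this class, so it adds at most $2^{-3\ell}$ to the potential. All other scores are unchanged. Thus (1) holds.

From now on assume that $p<3t\ell$.

### 4.3 Petals

We divide each ear $Q$ into a *core* and some closed trails through $v$, called *petals*. Suppose that $Q$ visits $v$ exactly $m$ times. Note that $v$ is not an anchor of $Q$.

- If $m=0$, the core is $Q$ and there are no petals.
- If $m\ge1$ and $Q$ is open, cut $Q$ at its visits to $v$. The first and last segments form the core. The $m-1$ segments between them are the petals.
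- If $m\ge1$ and $Q$ is closed, cutting at $v$ gives $m$ closed trails. For each anchor, choose one of these trails that contains it. The one or two chosen trails form the core, and the others are the petals.

The core contains the anchors, and it contains $v$ if $Q$ does. Removing any set of petals from $Q$ leaves an ear of the same type with the same anchors. The total number of petals is at least
$$k-2p\ge4t\ell.\tag{2}$$

There is no loop at $v$, so each petal $P$ has a vertex other than $v$. Choose such a vertex $x(P)$ of minimum rank, and call $\rho(P):=\rho(x(P))$ the *rank* of $P$.

To *detach* $P$ means to remove it from its ear and make it a new closed ear with anchors $v$ and $x(P)$. What remains of the old ear keeps its anchors and its bundle membership, if any. Thus detaching petals preserves all existing bundles.

We will give $v$ a rank, detach some petals, and use $t$ of them as the bundle of $v$. We first determine how such a step affects the scores.

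Let $C$ be a free class and $Q$ an ear supporting it, both taken before $v$ is ranked. If the core of $Q$ misses $C$, fix one petal $P(Q,C)$ of $Q$ that meets $C$. In this situation $\gamma(Q,C)=1$, because the anchors lie in the core. Also $\rho(P(Q,C))\le\rho(C)$. Call the petal $P(Q,C)$ *critical for $C$* if equality holds.

**Lemma 8.** Give $v$ any rank and detach any set of petals. Let $C$ be an existing free class, and suppose that exactly $g$ of the detached petals are critical for $C$. Then the score of $C$

- (a) increases by at least $g$ if $\rho(v)<\rho(C)$;
- (b) does not decrease if $\rho(v)=\rho(C)$;
- (c) decreases by at most $g$ if $\rho(v)>\rho(C)$.

*Proof.* Let $Q$ be an ear that supported $C$, and let $Q'$ be what remains of it. We compare $\gamma(Q,C)$ with the total contribution to $C$ of $Q'$ and the petals detached from $Q$.

Suppose that the core of $Q$ meets $C$, or that $P(Q,C)$ is not detached. Then $Q'$ meets $C$ and has the same anchors and height as $Q$. So it contributes as much as $Q$ did.

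Otherwise $P=P(Q,C)$ is detached, and $\gamma(Q,C)=1$. If $P$ is not critical for $C$, then $h(P)\le\rho(P)<\rho(C)$. So $P$ supports $C$, and again nothing is lost.

There remain exactly $g$ ears $Q$ for which $P=P(Q,C)$ is detached and critical for $C$. For each of them, $x(P)\in C$.

- If $\rho(v)<\rho(C)$, then $h(P)=\rho(v)<\rho(C)$ and $P$ has an anchor in $C$. So $P$ contributes 2, a gain of 1.
- If $\rho(v)=\rho(C)$, then $v$ has joined $C$. Since $Q'$ contains $v$ and has the same height as $Q$, it supports $C$. Nothing is lost.
- If $\rho(v)>\rho(C)$, the loss is at most $\gamma(Q,C)=1$.

Summing over $Q$ proves the lemma. ∎

### 4.4 Choosing the rank of the new vertex

**Case 2: some $t$ petals have the same rank.** Give $v$ this rank, detach these $t$ petals, and make them the bundle of $v$. The vertex $v$ is not a founder, and each $x(P)$ in its bundle is an earlier vertex of its class. So we again have an ear system.

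A detached petal can be critical only for the class that $v$ joins. By Lemma 8, no score decreases. No free class is created, so (1) holds.

**Case 3: fewer than $t$ petals have any given rank.** Put $L=2\ell$. We form *blocks* of petals $\Pi_1,\dots,\Pi_L$. Scan the ranks in increasing order, adding all petals of the current rank to the current block, and close the block as soon as it has at least $t$ petals. Each block has fewer than $2t$ petals, so by (2) we can complete $L$ blocks. Any petals left over will stay attached.

For a free class $C$, let $g_C$ be the number of petals critical for $C$. All of them have rank $\rho(C)$, so $0\le g_C<t$. Say that $C$ *belongs to block $i$* if $\Pi_i$ contains a petal of rank $\rho(C)$. In that case $\Pi_i$ contains all petals critical for $C$. Using the scores before the present step, define
$$W_i=\sum_{\substack{C\text{ free}\\ C\text{ belongs to block }i}}\frac{g_C}{t}\,\varphi_C,\qquad S_j=\sum_{i=j}^{L}W_i,\qquad S_{L+1}=0 .$$
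A class belongs to at most one block, so $S_1\le\Phi$.

We claim that some $j\in\{1,\dots,L\}$ satisfies
$$W_j-\tfrac12S_{j+1}\le\Phi/n.\tag{3}$$
If not, then $S_j>\Phi/n+\frac32S_{j+1}$ for every $j$. Hence
$$S_1>\Big(\frac32\Big)^{2\ell-1}\frac{\Phi}{n}\ge\frac23\cdot2^{\ell}\cdot\frac{\Phi}{n}\ge\Phi,$$
a contradiction.

Fix $j$ satisfying (3). Give $v$ a previously unused rank that is larger than the ranks of all petals in $\Pi_j$ and smaller than the ranks of all petals in $\Pi_{j+1},\dots,\Pi_L$. Detach all petals in $\Pi_j\cup\dots\cup\Pi_L$, and take any $t$ petals of $\Pi_j$ as the bundle of $v$.

The vertex $v$ founds a new class, which we do not designate free. Each $x(P)$ in its bundle has smaller rank than $v$, and the root class still has minimum rank. So we again have an ear system.

By Lemma 8, the scores of the free classes change as follows:

- a class $C$ belonging to block $j$ loses at most $g_C$;
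- a class $C$ belonging to a later block gains at least $g_C$;
- no other class loses anything.

By convexity, $2^z\le1+z$ and $2^{-z}\le1-z/2$ for $0\le z\le1$. Apply these inequalities with $z=g_C/t$. Together with (3), they give
$$\Phi'-\Phi\le W_j-\tfrac12S_{j+1}\le\Phi/n .$$

Thus (1) holds in all three cases. This proves Proposition 7 and Theorem 1. ∎

**Remark.** The proof gives a deterministic algorithm that is polynomial in the numbers of vertices and arcs. Mader's construction is found in reverse, by deleting arcs and splitting off vertices, with maximum-flow computations to test connectivity. The updates above are explicit. The colouring in Lemma 6 is found by the method of conditional expectations, applied to the number of failing pairs.

## 5. Bounded independence number

We reduce the digraph to at most $64\alpha k$ vertices and apply Theorem 1. Splitting off a vertex and reattaching it by spare arcs is also used in [19].

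*Proof of Theorem 2.* Fix $k$ and $\alpha$, and let $s=\lfloor k/(20\lceil\log(128\alpha k)\rceil)\rfloor$. Note that $s\le k$. We use induction on the number $n$ of vertices. If $n\le64\alpha k$, Theorem 1 applies. So assume that $n>64\alpha k$, and delete all loops.

By Edmonds' theorem, choose $k$ arc-disjoint out-branchings and, separately, $k$ arc-disjoint in-branchings, all with the same root. Their union $H$ is $k$-arc-strong and has fewer than $2kn$ arcs. So more than $n/2>32\alpha k$ vertices have total degree at most $8k$ in $H$. All in- and out-degrees of $H$ are at least $k$, so these vertices have in- and out-degree at most $7k$ in $H$.

Let $Z$ be the set of vertices of out-degree less than $8k$ in $D$. If $Z$ is nonempty, the underlying graph of $D[Z]$ has average degree at most $16k-2$. By Turán's theorem it has an independent set of size at least $|Z|/(16k-1)$. Hence $|Z|<16\alpha k$. Similarly, fewer than $16\alpha k$ vertices have in-degree less than $8k$ in $D$.

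There is therefore a vertex $v$ with
$$d_H^+(v),\,d_H^-(v)\le7k\qquad\text{and}\qquad d_D^+(v),\,d_D^-(v)\ge8k .$$
Keep exactly $7k$ arcs entering $v$ and $7k$ arcs leaving $v$, including all those of $H$. Set aside the other arcs at $v$, of which there are at least $k$ in each direction. The remaining digraph contains $H$, so it is $k$-arc-strong.

Apply Mader's splitting theorem at $v$. The resulting digraph $D'$ is $k$-arc-strong. It contains $D-v$ as a spanning subdigraph, so its independence number is at most $\alpha$. By induction, $D'$ has $s$ arc-disjoint strong spanning subdigraphs.

In each of them, replace every arc created by the splitting with its two original arcs through $v$. Then give each subdigraph its own set-aside arc entering $v$ and its own set-aside arc leaving $v$. This yields $s$ arc-disjoint strong spanning subdigraphs of $D$.

Finally, suppose that $k\ge80\log\alpha+800$. Then $40(8+\log\alpha)\le k/2$ and $40\log k\le k/2$. Hence $40\lceil\log(128\alpha k)\rceil\le k$, and $s\ge2$. ∎

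## 6. Weighted dijoins

We use a reduction due to Shepherd and Vetta [16]; see also [10].

*Proof of Theorem 3.* Let $D$ be the digraph and $w$ its weight function. Form $D^*$ on the same vertex set by taking, for every arc $a=uv$ of $D$, $\tau$ copies of $uv$ and $w(a)$ *reversed copies* $vu$.

Let $X$ be a nonempty proper vertex set. If an arc of $D$ leaves $X$, then its $\tau$ copies leave $X$ in $D^*$. Otherwise the arcs of $D$ entering $X$ form a dicut, and at least $\tau$ reversed copies leave $X$. So $D^*$ is $\tau$-arc-strong.

Take the arc-disjoint strong spanning subdigraphs $H_i$ of $D^*$ given by Theorem 1. Let $J_i$ be the set of arcs of $D$ that have a reversed copy in $H_i$. Each arc $a$ lies in at most $w(a)$ of the sets $J_i$.

Let $U$ be a nonempty proper vertex set that no arc of $D$ enters. Some arc of $H_i$ enters $U$, and it must be a reversed copy of an arc leaving $U$. Thus $J_i$ meets every dicut. ∎

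## 7. Eulerian and balanced digraphs

We use two further results. The idea of combining thin trees with Hoffman's theorem is due to Asadpour, Goemans, Mądry, Oveis Gharan and Saberi [2].

**Strong thin tree theorem** (OpenAI [14]). There is an absolute constant $C_0$ such that every loopless $k$-edge-connected multigraph with at least two vertices has a spanning tree containing at most a $C_0/k$ fraction of the edges of every cut. We take $C_0$ to be a positive integer.

**Hoffman's circulation theorem** (see [4]). Let $0\le a\le b$ be integer bounds on the arcs of a digraph. An integer circulation $f$ with $a\le f\le b$ exists if and only if, for every vertex set $X$, the sum of $a$ over the arcs entering $X$ is at most the sum of $b$ over the arcs leaving $X$.

**Lemma 9.** Let $D$ be loopless, $\beta$-balanced and $k$-arc-strong, with $k\ge C_0q(1+\beta)$. Then its underlying multigraph has $q$ edge-disjoint spanning trees that together have at most $d_D^+(X)$ edges in the cut of $X$, for every $X$.

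*Proof.* The underlying multigraph $G$ is $2k$-edge-connected. We choose the trees one at a time, each containing at most a $C_0/k$ fraction of every cut of $G$. Up to $q$ such trees together use at most a fraction $qC_0/k\le1/(1+\beta)\le1/2$ of every cut. So the unused edges always form a $k$-edge-connected graph, and the thin tree theorem supplies the next tree.

In the end, the trees have at most $(d_D^+(X)+d_D^-(X))/(1+\beta)\le d_D^+(X)$ edges in the cut of $X$. ∎

*Proof of Theorem 4.* We may assume that $D$ is loopless and has at least two vertices.

First suppose that $D$ is Eulerian and $4C_0$-arc-strong. Lemma 9 with $\beta=1$ and $q=2$ gives trees $T_1,T_2$. Require $f=1$ on $T_1$, $f=0$ on $T_2$, and $0\le f\le1$ elsewhere. Hoffman's condition is
$$d^-_{T_1}(X)\le d_D^+(X)-d^+_{T_2}(X),$$
which holds by the lemma. So an integer circulation $f$ with these bounds exists.

The arcs with $f=1$ form an Eulerian subdigraph containing $T_1$. Since $D$ is Eulerian, the other arcs form an Eulerian subdigraph containing $T_2$. An Eulerian digraph with connected underlying graph is strong, so this is a strong arc decomposition.

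Now let $D$ be $\beta$-balanced with arc-connectivity at least $16C_0^2\beta$. Apply Lemma 9 with $q=8C_0$. Require $f=1$ on all $q$ trees and $0\le f\le1$ elsewhere. Hoffman's condition again holds by the lemma, so $D$ has a spanning Eulerian subdigraph $E$ containing all the trees.

Every cut of $E$ has at least $8C_0$ arcs, half of them in each direction. Thus $E$ is $4C_0$-arc-strong, and the first case applies to it. This proves the theorem with $K=16C_0^2$. ∎
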